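\documentclass[10pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Hom}{{\rm Hom}}

\title{Almost all orientably regular hypermaps are chiral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Strengthening a theorem of Jones, we show that an orientably regular hypermap of hyperbolic type $(l,m,n)$ has at least $2^{(\mu/2-o(1))k^2}$ chiral covers of that type and of order at most $2^k$, where $\mu=1-\frac1l-\frac1m-\frac1n$. We also show that there are at most $2^{(5/12+o(1))k^2}$ reflexible hypermaps of order at most $2^k$. It follows that almost all orientably regular hypermaps are chiral, whether they are counted by order or by genus. The same is true within each type with $\mu>5/6$, and among the covers of any given hypermap of such a type.
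\end{abstract}

\section{Introduction}

In 2013, in response to a conjecture of Singerman, Jones~\cite{Jon} proved that each finite orientably regular hypermap of non-spherical type has infinitely many chiral covers of the same type. Chiral maps of all hyperbolic types with symmetric or alternating automorphism groups were constructed in~\cite{CHNS, Rea}, and Poto\v cnik~\cite{Pot} has recently extended the hyperbolic case of Jones's theorem to covers with any prescribed symmetry type. These are existence theorems, and they leave open the question of whether chirality is the rule or the exception. Conder~\cite{Con} has singled this out as the most important open question about regular maps. Chen and Tang~\cite{CT} have answered it for maps and hypermaps with automorphism group $S_n$ or $A_n$. Here we answer it for the class of all orientably regular hypermaps, and for each type with $\frac1l+\frac1m+\frac1n<\frac16$ (Corollary~\ref{main}). The other hyperbolic types, which include those of maps, remain open, although our lower bound for the number of chiral covers (Theorem~\ref{lower}) applies to all of them.

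By results of Lubotzky~\cite{Lub} and of M\"uller and Schlage-Puchta~\cite{MSP}, the number of orientably regular hypermaps of order at most $2^k$ lies between $2^{c_1k^2}$ and $2^{c_2k^2}$ for some constants $c_1,c_2>0$ and all large $k$ (see~\cite{SPW}). The reflexible ones have the same type of growth, so the problem is to obtain constants good enough to separate the two counts. Explicit constants for $p$-groups with a given number of generators were found by Mann~\cite{Man} and Jaikin-Zapirain~\cite{Jai}. Our lower bound combines a count of module extensions with the device, used in~\cite{BSP, MSP}, of finding a large module inside a subgroup of comparatively small index. Our upper bound follows~\cite{Lub, Man} in building a normal subgroup one chief factor at a time, but it also keeps track of the centralisers of the three generating reflections. It depends on the classification of finite simple groups. For background on group cohomology see~\cite{Bro}.

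Throughout, hypermaps are finite and are counted up to orientation-preserving isomorphism. The {\em order\/} of an orientably regular hypermap $\mathcal H$ is $|{\rm Aut}^+{\mathcal H}|$, and `chiral' means orientably regular but not reflexible. Logarithms are to base $2$ unless another base is shown.

\section{Counting chiral covers}

\begin{thm}\label{lower}
Let $\mathcal H$ be an orientably regular hypermap of type $(l,m,n)$, where $\mu:=1-\frac1l-\frac1m-\frac1n>0$. As $k\to\infty$, the number of chiral hypermaps of this type which cover $\mathcal H$ and have order at most $2^k$ is at least $2^{(\mu/2-o(1))k^2}$.
\end{thm}

\noindent{\sl Proof.} The orientably regular hypermaps of this type correspond to the torsion-free normal subgroups of finite index in the triangle group $\Delta=\Delta(l,m,n)$, and the reflexible ones to those which are normal in the extended triangle group $\Delta^*$. Such a subgroup of index $\nu$ is a surface group of Euler characteristic $-\mu\nu$. We will use the fact that a group of automorphisms of a compact Riemann surface of genus at least $2$ acts faithfully on its first homology modulo any odd prime~\cite[\S V.3]{FK}. Fix an integer $t\ge 2$.

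\medskip

\noindent{\bf Step 1.} First we arrange that the covers to be constructed are chiral. By~\cite{Jon}, $\mathcal H$ has a chiral cover of the same type, corresponding to a subgroup $K_0$ of $\Delta$. As in~\cite{Jon}, put $K=K_0'K_0^p$ for an odd prime $p$ not dividing $|\Delta:K_0|$; we take $p$ so large that $\nu:=|\Delta:K|\ge t^2$. Since $K_0/K$ is characteristic in $\Delta/K$, the subgroup $K$ is not normal in $\Delta^*$. Since $\Delta/K_0$ acts faithfully on $K_0/K$, the group $\Delta/K$ has no non-trivial normal $2$-subgroup.

Suppose that $N\le K$ is normal in $\Delta$, and that no odd prime divides both $|K:N|$ and $\nu$. Then $N$ is not normal in $\Delta^*$. If it were, it would have index $|K:N|$ in the other $\Delta^*$-conjugate $\overline K$ of $K$, and $K\overline K/K$ would be a non-trivial normal $2$-subgroup of $\Delta/K$.

\medskip

\noindent{\bf Step 2.} Next we construct many modules with few generators. Let $P=\F_2[\Delta/K]$, let $e\ge1$, and put $d=e\nu=\dim P^e$. For $1\le i\le t$ let ${\mathcal A}_i$ be the set of isomorphism classes of $\F_2\Delta$-modules having a series with $i$ factors, each isomorphic to $P^e$. Such a module has dimension $id$ and is generated by $ie$ elements. If $i<t$ and $A\in{\mathcal A}_i$, then Shapiro's Lemma and the Euler characteristic of $K$ give
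\[\dim{\rm Ext}^1_{\F_2\Delta}(A,P^e)=e\dim H^1(K,A^*)\ge e\mu\nu\dim A=\mu id^2.\]
An extension with a given middle term $\tilde A\in{\mathcal A}_{i+1}$ is determined by a pair of homomorphisms $P^e\to\tilde A\to A$, and the number of such pairs is at most $|\tilde A|^e|A|^{te}\le 2^{2t^2de}\le 2^{2d^2}$. Hence $|{\mathcal A}_{i+1}|\ge 2^{(\mu i-2)d^2}|{\mathcal A}_i|$, and so
\begin{equation}\label{modules}
\log|{\mathcal A}_t|\ge\Bigl(\frac{\mu}{2}-\frac3t\Bigr)(td)^2.
\end{equation}

On each module in ${\mathcal A}_t$ the group $K$ induces a $2$-group whose class and exponent are bounded in terms of $t$. It therefore has a characteristic subgroup $L$ of $2$-power index, independent of $e$, which acts trivially on all of them. Put $G=\Delta/L$, and let $g$ be the genus of $L$, so that $2g-2=\mu|G|$. Every module in ${\mathcal A}_t$ is a quotient of $(\F_2G)^{te}$.

\medskip

\noindent{\bf Step 3.} We now realise this free module inside $\Delta$. For a prime $q$ not dividing $2|G|$ put $L_q=L'L^q$ and $E=L/L_q\cong\F_q^{2g}$, and let $M=L_q^2$ be the subgroup generated by the squares in $L_q$. Then $B:=L_q/M=H_1(L_q,\F_2)$ has dimension $(2g-2)q^{2g}+2$, so
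\[\log|\Delta:M|\sim(2g-2)q^{2g}\quad\hbox{as }q\to\infty.\]

The group $G$ acts faithfully on $E$. No element acts as $-1$: it would act in the same way on the quotient $H_1(K,\F_q)$ of $E$, and would thus give a central involution in $\Delta/K$. Consequently all but $O(q^{2g-1})$ of the pairs $\{\chi,\chi^{-1}\}$ of characters $\chi:E\to\overline\F_2^{\,*}$ lie in regular orbits of $G$.

Over $\overline\F_2$ the module $B$ is a direct sum of eigenspaces $B_\chi$ for $E$. If $\chi\ne1$ then $B_\chi$ is the first homology of $L$ with non-trivial $1$-dimensional coefficients, so it has dimension $2g-2$. The $G$-module $(\Lambda^2B)^E$ has a direct summand $B_\chi\otimes B_{\chi^{-1}}$ for each pair with $\chi\ne1$, and these are permuted by $G$. Each regular orbit contributes a free module of rank $(2g-2)^2$. The largest rank of a free summand is unaffected by extending the field, so $(\Lambda^2B)^E$ contains a free $\F_2G$-module of rank
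\[h+1\sim\frac{(2g-2)^2q^{2g}}{2|G|}\sim\frac\mu2\log|\Delta:M|.\]

Now consider the module $R=M/[M,L_q]M^2$. It contains the derived group of $L_q/[M,L_q]M^2$, which is the quotient of $\Lambda^2B$ by the $1$-dimensional submodule spanned by the defining relator of $L_q$. Thus $R^E$ contains $(\F_2G)^h$. Since $|E|$ is odd, $R^E$ is a direct summand of $R$, and since free $\F_2G$-modules are injective, $(\F_2G)^h$ is a direct summand of $R^E$. This gives a $\Delta$-equivariant epimorphism $M\to(\F_2G)^h$.

\medskip

\noindent{\bf Step 4.} The ratio of consecutive primes tends to $1$, so for all large $e$ we can choose $q$ with $h\ge te$ and $\log|\Delta:M|\le 3te/\mu$. Each $A\in{\mathcal A}_t$ is then isomorphic to $M/N$ for some normal subgroup $N$ of $\Delta$, and distinct classes $A$ give distinct subgroups $N$. The corresponding hypermaps have type $(l,m,n)$ and cover $\mathcal H$, and they are chiral by Step~1. Moreover
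\[\log|\Delta:N|\le td+\frac{3te}{\mu}\le td\Bigl(1+\frac{3}{\mu t^2}\Bigr).\]
Given a large $k$, take the largest $e$ for which the right-hand side is at most $k$. By~(\ref{modules}) we obtain at least $2^{(\mu/2-O(1/t))k^2}$ hypermaps, and $t$ is arbitrary. \hfill$\square$

\section{Counting reflexible hypermaps}

A reflexible orientably regular hypermap of order $\nu$, of any type, corresponds to a normal subgroup of index $2\nu$ in
\[\Gamma=\langle r_0,r_1,r_2\mid r_0^2=r_1^2=r_2^2=1\rangle.\]

\begin{thm}\label{upper}
As $k\to\infty$, the group $\Gamma$ has at most $2^{(5/12+o(1))k^2}$ normal subgroups of index at most $2^k$. The same bound therefore applies to the number of reflexible orientably regular hypermaps of order at most $2^k$.
\end{thm}

In this section $r$ ranges over $\{r_0,r_1,r_2\}$ and groups act on the right. Note that each commutator $[g,r]=g^{-1}rgr$ is inverted by $r$. We need the following facts about non-abelian finite simple groups $T$.
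\begin{itemize}
\item[(S1)] $T$ is generated by two elements, there are at most two such groups of any given order, and the Schur multiplier satisfies $|M(T)|=|T|^{o(1)}$ as $|T|\to\infty$. These are standard consequences of the classification.
\item[(S2)] $\dim H^2(T,V)\le 17.5\dim V$ for each $T$-module $V$ over a field~\cite{GKKL}.
\item[(S3)] A finite group $W$ with no non-trivial soluble normal subgroup, such as a direct power of $T$, has at most $|W|^{1/2}$ conjugacy classes~\cite{GR}.
\end{itemize}

\begin{lem}\label{forms}
Let $W$ and $V$ be irreducible $\F_p\Gamma$-modules of finite dimensions $w>1$ and $v$. Then $\dim\Hom_\Gamma(\Lambda^2W\oplus W,V)$ is at most $w/2$ if $v=1$, and at most $vw/4$ if $v>1$.
\end{lem}

\noindent{\sl Proof.} Extend scalars to $\overline\F_p$. Then $W$ becomes a direct sum of $f$ non-isomorphic irreducible modules $W_\alpha$ of dimension $u=w/f$, and $u>1$ since $\Gamma$ is generated by involutions. There is a similar decomposition of $V$, with no $1$-dimensional summands if $v>1$.

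Suppose that $V\not\cong W$. For each $\alpha$ we have
\[\sum_\beta\dim\Hom_\Gamma(W_\alpha\otimes W_\beta,V)=\sum_\beta\dim\Hom_\Gamma(W_\beta,W_\alpha^*\otimes V)\le v.\]
Hence $\dim\Hom_\Gamma(\Lambda^2W,V)\le fv=vw/u$, which suffices if $v=1$ or $u\ge4$. Since $\Lambda^2W$ is the sum of the modules $W_\alpha\otimes W_\beta$ ($\alpha<\beta$) and $\Lambda^2W_\alpha$, we also have
\[2\dim\Hom_\Gamma(\Lambda^2W,V)\le \frac{vw}{u}+\sum_\alpha\dim\Hom_\Gamma(\Lambda^2W_\alpha,V).\]
If $v>1$ and $u=2$ the last sum is zero. If $u=3$ then each $\Lambda^2W_\alpha$ is irreducible of dimension $3$, so the sum is zero if $v<3$, and at most $f\le vw/9$ otherwise. In both cases the result follows.

If $V\cong W$, the dimension in question is at most the number of composition factors of dimension $u$ in $\Lambda^2W\oplus W$. For $u\ge3$ this is at most $w(w+1)/6<w^2/4$. For $u=2$ we can discard the $w/2$ summands $\Lambda^2W_\alpha$, leaving a module of dimension $w^2/2$ with at most $w^2/4$ such factors. \hfill$\square$

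\medskip

Let $N$ be a normal subgroup of index at most $2^k$ in $\Gamma$. In proving the theorem we may assume that $N\le\Gamma'$, since $N\cap\Gamma'$ has index at most $2^{k+3}$ and $N$ is generated by this subgroup and three further elements.

Fix an integer $c\ge1$; implied constants may depend on $c$. Let $\gamma_i$ denote the $i$th term of the lower central series of $\Gamma'$. For some $i\le c$ we have $|\gamma_iN:\gamma_{i+1}N|\le 2^{k/c}$, so $N_0:=\gamma_iN$ satisfies
\begin{equation}\label{thin}
|N_0:[N_0,\Gamma']N|\le 2^{k/c}.
\end{equation}
Being finitely generated and virtually nilpotent, $\Gamma/\gamma_c$ is finitely presented, has polynomial subgroup growth, and has a bound on the number of generators of its subgroups. There are therefore $2^{O(k)}$ possibilities for $N_0$, and each is the normal closure of $O(1)$ elements.

Choose a series $N_0>N_1>\cdots>N_s=N$ in which each $W_i=N_{i-1}/N_i$ is a chief factor of $\Gamma$. Let $2^b$ be the product of the orders of the non-abelian factors. If $W_i$ is abelian, write $|W_i|=p_i^{w_i}$, and make the following definitions for each $r$; the superscript $r$ will be omitted when $r$ is fixed.
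\begin{itemize}
\item If $p_i$ is odd, let $d_i^r=\dim\ker(r-1)-\dim\ker(r+1)$ on $W_i$, and let $\sigma_i^r=|d_i^r|$.
\item If $p_i=2$, let $U_i^r$ be the subspace of $W_i$ spanned by the images of those commutators $[g,r]$ ($g\in\Gamma$) which lie in $N_{i-1}$. Then $W_i(1+r)\le U_i^r\le C_{W_i}(r)$, and we put
\[\lambda_i^r=\dim U_i^r/W_i(1+r),\qquad\kappa_i^r=\dim C_{W_i}(r)/U_i^r,\]
\[d_i^r=\kappa_i^r-\lambda_i^r,\qquad\sigma_i^r=\kappa_i^r+\lambda_i^r.\]
\end{itemize}
In either case $|d_i^r|\le\sigma_i^r\le w_i$, and $r$ has an eigenspace of codimension $(w_i-\sigma_i^r)/2$. If $w_i>1$ the three generators have no common eigenvector, so
\begin{equation}\label{scott}
\sum_r\sigma_i^r\le w_i\qquad(w_i>1).
\end{equation}

The {\em signature\/} of the series is the sequence of orders $|W_i|$, together with all these integers. The data for $W_i$ can be recorded in $O(\log|W_i|)$ bits, so there are $2^{O(k)}$ signatures.

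For abelian factors with $i<j$ and $p_i=p_j$, define
\[\varepsilon_{ij}=\begin{cases}
w_iw_j/4&\hbox{if $w_i>1$ and $w_j>1$,}\\
w_i/2&\hbox{if $w_i>1$ and $w_j=1$,}\\
1&\hbox{if $w_i=1$, $W_i\cong W_j$ as modules, and $p_i$ is odd,}\\
0&\hbox{otherwise,}
\end{cases}\]
and
\[q_{ij}=\frac12\Bigl(w_iw_j-\sum_rd_i^rd_j^r\Bigr)+\varepsilon_{ij}.\]
These numbers depend only on the signature.

\begin{lem}\label{step}
Suppose that $W_j$ is abelian, with $p_j=p$. Fix the signature, the subgroups $N_0,\ldots,N_{j-1}$, the module $V=W_j$ and, if $p=2$, its subspaces $U_j^r$. Then the number of possibilities for $N_j$ is at most $p^Q$, where
\[Q=\sum_{i<j,\;p_i=p}q_{ij}+\frac b2\sum_r\kappa_j^r+\Bigl(\frac kc+o(k)\Bigr)w_j.\]
The middle term is omitted if $p$ is odd, and the term $o(k)$ depends only on $k$ and $c$.
\end{lem}

\noindent{\sl Proof.} The subgroup $N_j$ is the kernel of some $\psi\in\Hom_\Gamma(N_{j-1},V)$, and if $p=2$ then
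\begin{equation}\label{cond}
\psi([g,r])\in U_j^r\quad\hbox{whenever $g\in\Gamma$ and $[g,r]\in N_{j-1}$.}
\end{equation}
If $|V|>2$ put $D=V$. If $|V|=2$, embed $V$ in the divisible group $D={\mathbb Q}_2/{\mathbb Z}_2$, on which we let $r$ act as $1$ if $U_j^r=0$, and as $-1$ if $U_j^r=V$; for generators of the second kind we drop condition~(\ref{cond}).

Let $i_0\ge0$ be the least integer such that $N_{i_0}$ acts trivially on $D$. Then $i_0<j$, and $i_0=0$ if $w_j=1$ since $N_0\le\Gamma'$. For $i_0\le i<j$ let $H_i$ be the group of all $\psi\in\Hom_\Gamma(N_i,D)$ whose restriction to $N_{j-1}$ satisfies the conditions~(\ref{cond}) in force (there are none if $p$ is odd). It suffices to bound the number of elements of order dividing $p$ in $H_{j-1}$.

The restriction map $H_{i-1}\to H_i$ has kernel $\Hom_\Gamma(W_i,D)$, and we will see that its cokernel is finite. Define $\delta_i$ by $p^{\delta_i}=|{\rm coker}|/|\ker|$. This ratio is multiplicative under composition of maps.

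\medskip

\noindent{\bf Step 1.} We show that the required number is at most $p^{\sum\delta_i+k/c+O(w_j)}$, where the sum is over $i_0<i<j$.

If $D\ne V$ then $i_0=0$. The kernel of $H_0\to H_{j-1}$ has order at most $2^{k/c}$ by~(\ref{thin}), so its cokernel has order at most $2^{\sum\delta_i+k/c}$. Its image has $O(1)$ involutions, because $H_0$ embeds in a direct sum of $O(1)$ copies of $D$. This gives the bound.

If $D=V$ then $|H_{j-1}|=p^{\sum\delta_i}|H_{i_0}|$, so we need $\dim H_{i_0}=O(w_j)$. This is clear if $i_0=0$. Otherwise $W=W_{i_0}$ has no non-zero fixed points on $V$, and the inflation-restriction sequence and the Lyndon--Hochschild--Serre spectral sequence give
\begin{align*}
\dim H_{i_0}&\le\dim H^1(\Gamma,V)+\dim H^2(\Gamma/N_{i_0},V)\\
&\le 3w_j+3\dim H^1(W,V)+\dim H^2(W,V).
\end{align*}
If $W$ is abelian then its order is prime to $p$, and the last two terms vanish. If $W=T^e$ is non-abelian, then over $\overline\F_p$ the $W$-module $V$ is a direct sum of non-trivial irreducible modules $V_1\otimes\cdots\otimes V_e$. By the K\"unneth formula and the fact that $T$ is perfect, each of $H^1$ and $H^2$ of such a module has the form $0$, $H^1(T,V_\alpha)$, $H^2(T,V_\alpha)$ or $H^1(T,V_\alpha)\otimes H^1(T,V_\beta)$ with $\alpha\ne\beta$. The last two terms are therefore $O(w_j)$ by (S1) and (S2).

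\medskip

\noindent{\bf Step 2.} Let $i_0<i<j$. Each $\psi\in H_i$ determines, by pushout, a central extension $E$ of $W_i$ by $D$ on which $\Gamma$ acts, together with an equivariant homomorphism $\pi:N_{i-1}\to E$ extending $\psi$. This construction is additive in $\psi$, and $\psi$ is the restriction of an element of $H_{i-1}$ if and only if $E$ splits equivariantly.

If $W_i$ is not a $p$-group then $\Hom(W_i,D)=0$, so any splitting is unique and hence equivariant. Thus $p^{\delta_i}\le|H^2(W_i,D)^\Gamma|$. For abelian $W_i$ this gives $\delta_i=0$. For $W_i=T^e$ it gives
\[\delta_i\le\log_p|\Hom_\Gamma(M(T)^e,D)|\le w_j\log|M(T)|,\]
since $\Gamma$ permutes the factors transitively. By (S1), $\log|M(T)|=o(\log|W_i|)$ as $|W_i|\to\infty$. The number of non-abelian factors of any bounded order in the series is bounded, since their centralisers are distinct subgroups of bounded index in $\Gamma$. The total contribution to $\sum\delta_i$ from factors which are not $p$-groups is therefore at most $o(k)w_j$.

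\medskip

\noindent{\bf Step 3.} Now let $W_i$ be a $p$-group. There is an exact sequence
\[0\to{\rm Ext}_{\mathbb Z}(W_i,D)\to H^2(W_i,D)\to\Hom(\Lambda^2W_i,V)\to0,\]
in which the Ext term is $\Hom(W_i,V)$ if $D=V$, and is zero if $D$ is divisible. (This is the reason for introducing $D$.) Hence $|H^2(W_i,D)^\Gamma|\le p^{\varepsilon_{ij}}$; this is immediate if $w_i=1$, and follows from Lemma~\ref{forms} if $w_i>1$.

Consider those $\psi$ for which $E$ splits as a group extension, so that $E\cong D\oplus W_i$ is abelian. A splitting $\theta:W_i\to E$ gives a cocycle $z_\gamma=\theta^\gamma-\theta$ of $\Gamma$ with values in $X=\Hom(W_i,V)$, and $E$ splits equivariantly if and only if $z$ is a coboundary. The cocycle is determined by its three values $z_r$, each annihilated by $1+r$. Let $Z_r$ be the space of values $z_r$ which arise as $\psi$ and $\theta$ vary. The coboundaries all arise, and they form a space of dimension $w_iw_j-\dim\Hom_\Gamma(W_i,V)$, so
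\begin{equation}\label{delta}
\delta_i\le\varepsilon_{ij}-w_iw_j+\sum_r\dim Z_r.
\end{equation}
If $p$ is odd then $\dim Z_r\le(w_iw_j-d_i^rd_j^r)/2$, and hence $\delta_i\le q_{ij}$.

Suppose that $p=2$, and fix $r$. Put $\overline W_i=C_{W_i}(r)/W_i(1+r)$, a space of dimension $\sigma_i$ in which $U_i$ has image $\overline U_i$ of dimension $\lambda_i$, and use the same notation for $W_j=V$. The map $z_r$ commutes with $r$, so it induces a map $\overline z:\overline W_i\to\overline W_j$. Every $\F_2\langle r\rangle$-module is a sum of free and trivial modules, from which one sees that the $\langle r\rangle$-homomorphisms inducing zero form a space of dimension $(w_iw_j-\sigma_i\sigma_j)/2$. There are two restrictions on $\overline z$.

First, let $u\in W_i$ be the image of a commutator $y=[g,r]\in N_{i-1}$, and write $\pi(y)=\theta(u)+a$ with $a\in D$. Since $r$ inverts $y$ and $2\theta(u)=0$, we have $z_r(u)+a(1+r)=0$. Thus $\overline z(\overline U_i)=0$, except possibly when $D$ is divisible and $r$ acts on it as $1$; in that case $\overline U_j=0$.

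Secondly, let $S_i\le C_{W_i}(r)$ be the image in $W_i$ of the group of all $g\in N_{i-1}$ with $[g,r]\in N_{j-1}$. If such an element $g$ has image $u$, and $\pi(g)=\theta(u)+a$, then $\psi([g,r])=z_r(u)+a(r-1)$. By~(\ref{cond}) we have $z_r(S_i)\le U_j$; this is also true when (\ref{cond}) has been dropped, since then $U_j=V$.

Put $n_i=\dim C_{W_i}(r)/S_i$. By the second restriction, the reduction of $\overline z$ modulo $\overline U_j$ lies in a space of dimension at most $n_i\kappa_j$. By the first, the maps $\overline z$ with image in $\overline U_j$ form a space of dimension at most $\kappa_i\lambda_j$. Hence
\begin{equation}\label{Z}
\dim Z_r\le\frac12(w_iw_j-\sigma_i\sigma_j)+\kappa_i\lambda_j+n_i\kappa_j.
\end{equation}

\medskip

\noindent{\bf Step 4.} With $p=2$ and $r$ still fixed, we claim that
\begin{equation}\label{orbit}
\sum n_i\le\sum\lambda_i+\frac b2,
\end{equation}
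where the sums are over those $i$ with $i_0<i<j$ and $p_i=2$.

Define $S_i$ as above for all $i$ with $i_0<i<j$, and let $F_i$ be the set of images in $W_i$ of the commutators $[g,r]\in N_{i-1}$ with $g\in N_{i_0}$. The centraliser of $r$ in $N_{i_0}/N_{j-1}$ has order $\prod|S_i|$. Its index is $\prod|F_i|$, because each $N_{i_0}$-conjugate of $r$ modulo $N_{i-1}$ lifts to exactly $|F_i|$ such conjugates modulo $N_i$. Therefore
\[\prod_i|C_{W_i}(r):S_i|=\prod_i\frac{|F_i|}{|W_i:C_{W_i}(r)|}.\]
If $W_i$ is a $2$-group then $F_i\subseteq U_i$, so the $i$th factor on the right is at most $2^{\lambda_i}$. If $W_i$ is abelian of odd order, this factor is at most $1$ since $r$ inverts the elements of $F_i$. If $W_i$ is non-abelian, then $F_ir$ is a union of $W_i$-conjugacy classes in the coset $W_ir$, all of size $|W_i:C_{W_i}(r)|$. By the orbit-counting lemma this coset contains no more $W_i$-classes than $W_i$ does, so by (S3) the factor is at most $|W_i|^{1/2}$. This proves~(\ref{orbit}).

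Now sum (\ref{Z}) over $i$, and use (\ref{orbit}) and the identity
\[\sigma_i\sigma_j-2\kappa_i\lambda_j-2\lambda_i\kappa_j=d_id_j.\]
By~(\ref{delta}), the $2$-groups $W_i$ contribute at most $\sum q_{ij}+\frac b2\sum_r\kappa_j^r$ to $\sum\delta_i$.

Finally, for any $p$, the sum defining $Q$ may also contain terms with $i\le i_0$. These occur only if $w_j>1$, and then $q_{ij}\ge0$ by~(\ref{scott}). \hfill$\square$

\medskip

\noindent{\sl Proof of Theorem~\ref{upper}.} Fix $N_0$ and the signature, and choose $N_1,N_2,\ldots$ in turn. We bound the logarithm of the total number of choices.

If $W_j=T^e$ is non-abelian, then $N_j$ is the intersection of $N_{j-1}$ with the kernel of a homomorphism $\Gamma\to{\rm Aut}\,W_j$. By (S1) there are at most $2k$ possible groups $W_j$ of the given order, and $|{\rm Aut}\,W_j|\le|T|^{2e}e!\le|W_j|^{2+\log k}$. These steps contribute $O(k\log k)$ in all.

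If $W_j$ is abelian, it is an irreducible module for the group $\Gamma/N_{j-1}$ of order at most $2^k$, and it is determined by three matrices. Its choice contributes at most $\min(k,3\log^2|W_j|)\le\sqrt{3k}\log|W_j|$, giving $O(k^{3/2})$ in all. If $p_j=2$ there are at most $4\cdot2^{\kappa_j^r\lambda_j^r}$ choices for each subspace $U_j^r$. We then apply Lemma~\ref{step}, whose error terms contribute at most $k^2/c+o(k^2)$ in all.

It remains to add up the main terms for each prime $p$. Summing over the factors with $p_i=p$, put $a=a_p=\sum w_i$ and $t_r=\sum d_i^r$. Then
\[\sum_{i<j}(q_{ij}-\varepsilon_{ij})=\frac14\Bigl(a^2-\sum_rt_r^2\Bigr)+\frac14\sum_i\Bigl(\sum_r(d_i^r)^2-w_i^2\Bigr).\]
If $p=2$, adding the terms $\kappa_i^r\lambda_i^r$ for the choices of subspaces replaces $(d_i^r)^2$ with $(\sigma_i^r)^2$; if $p$ is odd these two numbers are equal. By~(\ref{scott}), $\sum_r(\sigma_i^r)^2-w_i^2\le2$ for each $i$. Apart from terms with sum $O(k)$, the contribution of $p$ is therefore at most
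\begin{equation}\label{total}
\Bigl(\frac14a^2-\frac14\sum_rt_r^2+\sum_{i<j}\varepsilon_{ij}+\frac b2\sum_{j,r}\kappa_j^r\Bigr)\log p,
\end{equation}
with the last sum present only for $p=2$.

\medskip

\noindent{\bf Case 1.} Let $p=2$. If $y$ is the sum of those $w_i$ which exceed $1$, then
\[\sum_{i<j}\varepsilon_{ij}\le\frac{y^2}{8}+\frac{y(a-y)}{2}\le\frac{a^2}{6}.\]
Also $\sum_j\kappa_j^r\le(a+t_r)/2$ and $bt_r-t_r^2\le b^2/4$ for each $r$. Thus (\ref{total}) is at most
\[\frac5{12}a^2+\frac34ab+\frac3{16}b^2\le\frac5{12}(a+b)^2.\]

\noindent{\bf Case 2.} Let $p$ be odd, and let $m_\chi$ be the number of factors affording the $1$-dimensional character $\chi$. Then $\sum\varepsilon_{ij}\le\frac14a^2+\frac14\sum m_\chi^2$. If $m=\max m_\chi$ is at most $a/2$ then $\sum m_\chi^2\le a^2/2$. Otherwise $|t_r|\ge 2m-a>0$ for each $r$, so
\[\sum m_\chi^2\le m^2+(a-m)^2\le\frac12(a^2+t_r^2).\]
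In either case (\ref{total}) is at most $\frac58a^2\log p$, and this is at most $\frac5{12}(a\log p)^2$ since $\log p>\frac32$.

\medskip

Since $b+\sum_pa_p\log p\le k$, these contributions add up to at most $\frac5{12}k^2$. Allowing for the $2^{O(k)}$ choices of $N_0$ and the signature, we obtain at most $2^{(5/12+1/c+o(1))k^2}$ subgroups $N$. As $c$ is arbitrary, the theorem follows. \hfill$\square$

\section{The prevalence of chirality}

\begin{cor}\label{main}
Let $\mathcal H$ be an orientably regular hypermap of type $(l,m,n)$, and let $k\to\infty$.
\begin{itemize}
\item[\rm(a)] Among all orientably regular hypermaps of order at most $2^k$, the proportion which are reflexible is at most $2^{-(1/12-o(1))k^2}$. The same holds among those which cover $\mathcal H$, with branching allowed.
\item[\rm(b)] Suppose that $\eta:=\frac16-\frac1l-\frac1m-\frac1n>0$. Among all orientably regular hypermaps of type $(l,m,n)$ and order at most $2^k$, the proportion which are reflexible is at most $2^{-(\eta/2-o(1))k^2}$. The same holds among those which cover $\mathcal H$.
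\end{itemize}
Both statements remain true if `order at most $2^k$' is replaced with `genus between $2$ and $2^k$'.
\end{cor}

\noindent{\sl Proof.} Part (b) follows from Theorems~\ref{lower} and~\ref{upper}, since $\frac\mu2-\frac5{12}=\frac\eta2$. For (a), let $j\ge4$. The kernel of the natural epimorphism $\Delta(jl,jm,jn)\to{\rm Aut}^+{\mathcal H}$ contains a torsion-free normal subgroup of finite index, so $\mathcal H$ has an orientably regular branched cover of type $(jl,jm,jn)$. Applying Theorem~\ref{lower} to this cover, with $j$ arbitrarily large, we see that $\mathcal H$ has at least $2^{(1/2-o(1))k^2}$ chiral covers of order at most $2^k$. Now use Theorem~\ref{upper}.

Finally, the order of an orientably regular hypermap of genus $g\ge2$ lies between $2(g-1)$ and $84(g-1)$, so counting by genus changes $k$ by only a bounded amount in each estimate. \hfill$\square$

\medskip

\noindent{\bf Comments. 1.} Theorem~\ref{upper} also counts the non-orientable regular hypermaps, so these too are negligible in comparison with the chiral ones.

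\medskip

\noindent{\bf 2.} For Euclidean types it is elementary that almost all orientably regular covers of $\mathcal H$ of the same type are chiral. These covers correspond to the non-zero ideals contained in a fixed ideal of ${\mathbb Z}[i]$ or ${\mathbb Z}[e^{2\pi i/3}]$. The number of norm at most $x$ grows linearly with $x$, while only $O(\sqrt x)$ of them are invariant under complex conjugation.

\medskip

\noindent{\bf 3.} One would like to know whether the proportion in (b) tends to $0$ for every hyperbolic type, and we have not proved this. The constant $\frac5{12}$ arises as $\frac14+\frac16$, where the second term comes from the numbers $\varepsilon_{ij}$. These all vanish if $\Gamma/N$ is a $2$-group, so for such quotients the proof gives the constant $\frac14$. Even that would not settle the case of maps, where $\mu<\frac12$: one would also have to exploit the fact that two of the generating reflections commute.

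\section{Covers of the Klein and Fermat curves}

The map of type $\{3,7\}$ on Klein's quartic has $\mu=1/42$. The chiral covers of it described in~\cite[\S4]{Jon} have order $168p^3$ for primes $p\equiv1,2$ or $4$ mod~$(7)$, so $O(g^{1/3})$ of them have genus at most $g$. By Theorem~\ref{lower} it has at least $g^{(1/84-o(1))\log g}$ chiral covers of type $\{3,7\}$ in that range of genera, each with a Hurwitz group as its automorphism group.

The Fermat curve $x^n+y^n=z^n$ carries a reflexible hypermap of type $(n,n,n)$, corresponding to the commutator subgroup of $\Delta(n,n,n)$. Corollary~\ref{main}(b) applies to it for each $n\ge19$. For instance, if $n=24$ then among its orientably regular covers of the same type and of genus at most $g$, the proportion which are reflexible is at most $g^{-(1/48-o(1))\log g}$.

\end{document}
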